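\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Qes}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Lv}{\mathcal{L}}

\begin{document}

\title{The Periodic Dilation Completeness Problem: A smooth function which is outer on every analytic disk but is not cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} The Periodic Dilation Completeness Problem of Beurling and Wintner is equivalent to describing the cyclic vectors of the Hardy space over the infinite-dimensional polydisk. In one variable the cyclic vectors are the outer functions. In several variables, the classical examples of noncyclic outer functions are detected by a restriction to an analytic disk which is not outer. We prove that no test of this kind characterizes cyclicity, even for smooth functions of three variables. There is a holomorphic function of class $C^\infty$ on the closed tridisk which is outer on every nonconstant analytic disk, including the disks in the boundary, and cyclic on every coordinate section, but which is not cyclic in $H^p(\D^3)$ for any $1<p<\infty$. It yields an incomplete dilation system whose coefficients decay faster than every power of $1/\log n$, and whose Dirichlet series is outer in the right half-plane after every multiplicative twist.

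\tableofcontents

\section{Introduction}

Around 1945, Wintner \cite{Win} and Beurling \cite{Beu} asked when the dilates $\psi(x),\psi(2x),\dots$ of an odd $2$-periodic function span a dense subspace of $L^2(0,1)$. This is the Periodic Dilation Completeness Problem (PDCP). The Bohr transform turns the sine series of $\psi$ into a function $F$ in the Hardy space $\mathbf H^2_\infty$ over the infinite-dimensional polydisk. The dilates are complete exactly when $F$ is \textit{cyclic}, that is, when its polynomial multiples are dense \cite{HLS,Ni1}. If only $n$ primes occur in the spectrum of $\psi$, this is the cyclicity problem in $H^2(\D^n)$.

For $n=1$, the theorem of Smirnov and Beurling says that the cyclic functions are the outer functions. For $n\geq2$ no useful criterion is known; see the surveys \cite{Ni2,Sam}. A cyclic function has no zeros, and this condition is sufficient for polynomials \cite{NGN} and for functions holomorphic near the closed polydisk \cite{Ni1}. Dan and Guo \cite{DG} extended the latter result to infinitely many variables, and found further sufficient conditions, such as the boundedness of $\arg F$. For recent work in this direction we refer to \cite{AN,Ni2}.

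Without such hypotheses, a condition of outerness is needed. Rudin \cite{Ru} showed that the obvious one, $\log|F(0)|=\int_{\T^n}\log|F|$, is not enough: the function
$$\exp\Big(\frac{z_1+z_2+2}{z_1+z_2-2}\Big)$$
satisfies it and is not cyclic. The reason is that its restriction to the diagonal is a singular inner function. Massaneda and Thomas \cite{MT} later showed that no condition of slow decrease of $|F|$ is sufficient either. Rudin's example suggests that one should test outerness on \textit{all} analytic disks. Tests on disks do succeed in a related problem. Hedenmalm \cite{He} proved that outerness of one-variable restrictions decides whether a function in the bidisk algebra, with zeros in $\{1\}\times\Dc$, generates the closed ideal of its zero set. So the natural candidate for a Smirnov--Beurling theorem in the polydisk is the following \textit{disk criterion}: a function, say smooth up to the boundary, is cyclic if its restriction to every analytic disk is outer.

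We prove that the disk criterion is false in three or more variables. There is a holomorphic function $F$, of class $C^\infty$ on $\Dc^3$, such that $F\circ\phi$ is outer for every nonconstant holomorphic map $\phi:\D\to\Dc^3$, while $F$ is not cyclic in $H^p(\D^3)$ for any $1<p<\infty$. The disk $\phi$ may lie in the boundary, and no regularity is required of it. Thus, whatever family of disks one chooses, outerness on these disks does not distinguish $F$ from the constant $1$. The function is also cyclic on each two-dimensional coordinate section of $\Dc^3$. By Nikolski's theorem quoted above, smoothness cannot be improved to analyticity across the boundary. Our result is a negative one: we do not obtain a description of the cyclic vectors, and our method does not apply to the bidisk.

Section 2 recalls the passage from the PDCP to cyclicity, and collects some facts on outer functions and Fourier series.

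In Section 3 we state the main theorem and apply it to dilation systems and to closed ideals of the tridisk algebra.

Section 4 contains the main new tool. We construct subsets of $\T^2$ which analytic disks through the origin reach only with exponentially small probability, but which carry a density representing the evaluation at the origin up to an exponentially small error. The density is a product of Riesz type. Its factors involve characters $z_1^a\bar z_2^{\,b}$ in which $a$ increases while $b$ decreases.

In Section 5 we construct $F$. We build a singular inner function of $z_1z_2z_3$ step by step, and after each step we let its mass concentrate further only over one of the sets of Section 4. No analytic disk sees the singular mass that survives, but a bounded functional on $H^p$ does. Two classical ideas are used here. One is Rudin's device of making a function pluriharmonic by means of high powers of $z_1\cdots z_n$ \cite[Chapters 2 and 3]{Ru}. The other is the use of outer functions which are flat on a Carleson set \cite{TW} to make a singular inner function smooth.

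\section{Preliminaries}

\subsection{From the PDCP to the cyclicity}

Write $\alpha(n)=(\alpha_1,\alpha_2,\dots)$ for the sequence of exponents in the factorization $n=2^{\alpha_1}3^{\alpha_2}\cdots$. The space $\mathbf H_\infty^2$ consists of the series $\sum a_nz^{\alpha(n)}$ with $\sum|a_n|^2<\infty$. The \textit{Bohr lift} of $\psi=\sum a_n\sqrt2\sin n\pi x$ is the series $\sum a_nz^{\alpha(n)}$.

\begin{prop}[\cite{HLS,Ni1}]\label{bohr}
The system $\{\psi(kx)\}_{k\geq1}$ is complete in $L^2(0,1)$ if and only if the Bohr lift of $\psi$ is cyclic in $\mathbf H^2_\infty$. A function of $z_1,\dots,z_n$ is cyclic in $\mathbf H_\infty^2$ if and only if it is cyclic in $H^2(\D^n)$.
\end{prop}

\subsection{Some basic facts on outer functions}

We denote by $\mu$ the normalized Haar measure of any torus. For $\varphi\in C(\T^n)$, let $P[\varphi]$ be its Poisson extension, which is continuous on $\Dc^n$. The algebra $A^\infty(\D^n)$ consists of the holomorphic functions on $\D^n$ all of whose derivatives extend continuously to $\Dc^n$. Their boundary functions are exactly the functions in $C^\infty(\T^n)$ with spectrum in $\mathbb Z_+^n$. Recall that a zero-free $G\in H^\infty(\D)$ is outer if and only if $\log|G|$ is the Poisson integral of an integrable function.

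\begin{lem}\label{basic}
Let $1<p<\infty$. The following hold in $H^p(\D^n)$.
\begin{itemize}
\item[(1)] A product of two bounded cyclic functions is cyclic. If $G$ is cyclic and $|F|\geq|G|$ on $\D^n$, then $F$ is cyclic.
\item[(2)] If $O\in H^\infty(\D)$ is outer and $b:\D^n\to\D$ is holomorphic, then $O\circ b$ is cyclic. In particular, $O\circ b$ is outer when $n=1$.
\end{itemize}
\end{lem}
\begin{proof}
The closure of the polynomial multiples of $F$ contains $hF$ for every $h\in H^\infty(\D^n)$. This gives (1). For (2), let $O_j$ be the outer function with boundary modulus $\min(j,1/|O|)$ and $(O_jO)(0)>0$. Then $|O_jO|\leq1$ and $O_jO\to1$ pointwise on $\D$. Hence $(O_j\circ b)(O\circ b)\to1$ weakly in $H^p(\D^n)$.
\end{proof}

A closed set $\mathcal C\subset\T$ is a \textit{Carleson set} if it has measure zero and its complementary arcs $I$ satisfy $\sum\mu(I)\log(1/\mu(I))<\infty$.

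\begin{thm}[\cite{TW}]\label{TW}
For every Carleson set $\mathcal C$ there is an outer function $O\in A^\infty(\D)$ whose zero set in $\Dc$ is $\mathcal C$, and all of whose derivatives vanish on $\mathcal C$.
\end{thm}

\subsection{A scale of Fourier algebras}

For $\alpha\in\mathbb Z^n$ put $|\alpha|=\max_i|\alpha_i|$. For a function $\varphi$ on $\T^n$ and $L\geq1$, put
$$\|\varphi\|_W=\sum_\alpha|\hat\varphi(\alpha)|,\qquad \|\varphi\|_{[L]}=\sum_\alpha|\hat\varphi(\alpha)|\,e^{\sqrt{|\alpha|/L}}.$$
Both norms are submultiplicative, and $\|\varphi\|_\infty\leq\|\varphi\|_W\leq\|\varphi\|_{[L']}\leq\|\varphi\|_{[L]}$ for $L'\geq L$. If $\varphi^\sharp$ is the part of the Fourier series of $\varphi$ with $|\alpha|>N$, then
\begin{equation}\label{tail}
\|\varphi^\sharp\|_{[4L]}\leq \exp\big(-\tfrac12\sqrt{N/L}\,\big)\|\varphi\|_{[L]}.
\end{equation}
We also have
\begin{equation}\label{deriv}
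\|\varphi\|_{C^i}\leq C_iL^i\|\varphi\|_{[L]},\qquad i=0,1,2,\dots.
\end{equation}
The substitutions $z_i\mapsto z_i^N$ (for all $i$) and $\zeta\mapsto(z_1\cdots z_n)^N$ multiply $|\alpha|$ by $N$. They therefore turn the norm $\|\cdot\|_{[L]}$ into the norm $\|\cdot\|_{[NL]}$.

By a \textit{cutoff} we mean a function $\Phi\in C_c^\infty(\mathbb R)$ with $0\leq\Phi\leq1$ and $|\hat\Phi(t)|\leq Ce^{-c\sqrt{|t|}}$ for some $c,C>0$. The convolution of the characteristic function of an interval with a normalized dilate of the bump function $e^{-1/(1-x^2)}$ is a cutoff. So there are cutoffs equal to $1$ on a given compact interval and supported in a given neighborhood of it.

\begin{lem}\label{compose}
Let $\Phi$ be a cutoff and $b>0$. There is a constant $C$ such that $\|\Phi(T)\|_{[CD]}\leq CD^2$ for every $D\geq1$ and every real trigonometric polynomial $T$ on $\T^2$ with $\|T\|_W\leq b$ and spectrum in $\{|\alpha|\leq D\}$.
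\end{lem}
\begin{proof}
If one variable is moved to a circle of radius $e^{\pm1/D}$, then $|T|\leq eb$. Hence the Fourier coefficient of $e^{itT}$ at $\alpha$ is at most $\min(1,e^{eb|t|-|\alpha|/D})$ in modulus. Write $\Phi(T)=\frac1{2\pi}\int\hat\Phi(t)e^{itT}\mathrm dt$, and split the integral at $|t|=|\alpha|/(2ebD)$. We find that the Fourier coefficients of $\Phi(T)$ are at most $C'e^{-c'\sqrt{|\alpha|/D}}$, where $c',C'$ depend only on $\Phi$ and $b$. Summing over $\alpha\in\mathbb Z^2$ gives the result.
\end{proof}

\section{The failure of the disk criterion}

The main result of this paper is the following theorem. It is proved in Section 5.

\begin{thm}\label{main}
There is a function $F\in A^\infty(\D^3)$ with the following properties.
\begin{itemize}
\item[(1)] The zero set of $F$ in $\Dc^3$ is $\{z\in\T^3:z_1z_2z_3\in\mathcal C\}$ for a Carleson set $\mathcal C$.
\item[(2)] For every nonconstant holomorphic map $\phi:\D\to\Dc^3$, the function $F\circ\phi$ is outer.
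\item[(3)] For each $i\in\{1,2,3\}$ and $\lambda\in\Dc$, the function of two variables obtained from $F$ by putting $z_i=\lambda$ is cyclic in $H^p(\D^2)$ for all $1<p<\infty$.
\item[(4)] $F$ is not cyclic in $H^p(\D^3)$ for any $1<p<\infty$.
\end{itemize}
\end{thm}

By Proposition \ref{bohr}, the same function disproves the disk criterion in $H^2(\D^n)$ for every $n\geq3$, and in $\mathbf H_\infty^2$. In terms of dilation systems we obtain the following.

\begin{cor}\label{dil}
There is a continuous function $\psi=\sum a_n\sqrt2\sin n\pi x$ such that
\begin{itemize}
\item[(1)] $a_n=0$ unless $n=2^{\alpha_1}3^{\alpha_2}5^{\alpha_3}$, and $a_n=O((\log n)^{-j})$ for every $j$;
\item[(2)] the Bohr lift of $\psi$ is outer on every analytic disk in the open polydisk, and in particular $\sum a_n\chi(n)n^{-s}$ is outer in $\Rea s>0$ for every totally multiplicative $\chi$ with $\chi(1)=1$ and $|\chi|\leq1$;
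\item[(3)] the system $\{\psi(kx)\}_{k\geq1}$ is not complete in $L^2(0,1)$.
\end{itemize}
\end{cor}
\begin{proof}
Let $\psi$ have the Bohr lift $F$ of Theorem \ref{main}. The Taylor coefficients of $F$ decrease faster than every power of $1/|\alpha|$, and $|\alpha(n)|$ is comparable to $\log n$ on the integers in question. This gives (1) and the continuity of $\psi$. The twisted Dirichlet series is the composition of $F$ with the map $s\mapsto(\chi(2)2^{-s},\chi(3)3^{-s},\chi(5)5^{-s})$ of the half-plane into $\D^3$. So (2) follows from Theorem \ref{main} (1) and (2). Finally, (3) follows from Proposition \ref{bohr}.
\end{proof}

By the Beurling--Rudin theorem, an outer function in the disk algebra generates the closed ideal of all functions vanishing on its zero set. This statement has no disk-by-disk extension to three variables either.

\begin{cor}
The function $F$ of Theorem \ref{main} does not generate the closed ideal of all functions in the tridisk algebra which vanish on its zero set.
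\end{cor}
\begin{proof}
Take $O$ as in Theorem \ref{TW}. The function $O(z_1z_2z_3)$ vanishes on the zero set of $F$, and it is cyclic in $H^2(\D^3)$ by Lemma \ref{basic}. If it were a uniform limit of multiples of $F$, then $F$ would be cyclic.
\end{proof}

\section{Thin sets which carry the evaluation at the origin}

This section is devoted to the following theorem. Properties (2) and (3) say that the density $\kappa\beta$ represents the evaluation at the origin up to a small error. Property (4) says that analytic disks hardly meet the support of this density.

\begin{thm}\label{gate}
For each $2\leq q<\infty$ there is a number $m(q)$ with the following property. For every integer $m\geq m(q)$ there are smooth real functions $\kappa,\beta,\gamma$ on $\T^2$ such that
\begin{itemize}
\item[(1)] $0\leq\beta,\gamma\leq1$, $\gamma=1$ on the support of $\beta$, and each of $\kappa,\beta,\gamma$ has $\|\cdot\|_{[L]}\leq L$ with $L=\exp(m^{3/2})$;
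\item[(2)] $\kappa$ is a trigonometric polynomial, and $\alpha_1\alpha_2<0$ for every $\alpha$ in the spectrum of $\kappa-1$;
\item[(3)] $\|\kappa(1-\beta)\|_{L^q}\leq\exp(-m^{5/6})$;
\item[(4)] if $\phi=(\phi_1,\phi_2):\D\to\Dc^2$ is holomorphic and $\min_i|\phi_i(0)|\leq\frac12$, then
$$\int_\T P[\gamma](\phi(r\zeta))\dmu(\zeta)\leq\exp(-m^{5/6}),\qquad0<r<1.$$
\end{itemize}
\end{thm}

We first introduce the lacunary sum from which these functions are built. Let $Q\geq2$, $K\geq1$ and $m\geq1$ be integers. For $1\leq j\leq m$ and $1\leq k\leq K$, put
$$a_{jk}=Q^{(j-1)K+k},\qquad b_{jk}=Q^{jK+1-k},\qquad\omega_{jk}=z_1^{a_{jk}}\bar z_2^{\,b_{jk}}.$$
The numbers $a_{jk}$ are distinct powers of $Q$, and so are the numbers $b_{jk}$. The product $A_j=a_{jk}b_{jk}=Q^{(2j-1)K+1}$ does not depend on $k$. On $\Dc^2$ define
\begin{equation}\label{S}
G_j=\varepsilon\sum_{k=1}^K\Rea\omega_{jk},\qquad S=\sum_{j=1}^mG_j,\qquad\text{where }\ \varepsilon=\sqrt{2/K}.
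\end{equation}
Each $G_j$ has variance $1$ on $\T^2$. The next lemma shows that an analytic disk can move its mean only by about $1/\sqrt K$.

\begin{lem}\label{super}
There are absolute constants $C_0,K_0$ such that for $K\geq K_0$ and $0<\lambda\leq1$ there is a continuous plurisuperharmonic function $\Psi$ on $\D^2$ with
$$e^{\lambda S}\leq\Psi\leq\exp\Big(\lambda S+C_0m\big(\lambda^2+\lambda/\sqrt K\big)\Big).$$
\end{lem}
\begin{proof}
In this proof $C$ denotes absolute constants. We first work on the set $z_1z_2\neq0$, in the local holomorphic coordinates $(\log z_1,\log z_2)$. Put $x=-\log|z_1|$ and $y=-\log|z_2|$. Fix a vector $(\xi,\eta)\in\mathbb C^2$. For a real function $V$, write $\partial V$ for its complex derivative along this vector, and $\Lv V$ for its Levi form at this vector. If $V$ depends only on $x$ and $y$, then
$$\partial V=-\tfrac12(V_x\xi+V_y\eta),\qquad\Lv V=\tfrac14\big(V_{xx}|\xi|^2+2V_{xy}\Rea(\xi\bar\eta)+V_{yy}|\eta|^2\big).$$

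\textit{Step 1. The gradient of $S$.} Put $\sigma=\sum_{j,k}(e^{-a_{jk}x}+e^{-b_{jk}y})$. Then $0\leq\sigma\leq2mK$, and
$$\Lv\sigma=\tfrac14\sum_{j,k}\big(a_{jk}^2e^{-a_{jk}x}|\xi|^2+b_{jk}^2e^{-b_{jk}y}|\eta|^2\big).$$
Both $|\partial\sigma|$ and $|\partial S|/\varepsilon$ are at most $\frac12\sum_{j,k}(a_{jk}e^{-a_{jk}x}|\xi|+b_{jk}e^{-b_{jk}y}|\eta|)$. If $a$ runs over distinct powers of $Q$, then
$$\Big(\sum_aae^{-ax}\Big)^2\leq2\sum_aae^{-ax}\sum_{a'\leq a}a'\leq4\sum_aa^2e^{-ax}.$$
It follows that
\begin{equation}\label{grad}
|\partial\sigma|^2\leq8\Lv\sigma,\qquad|\partial S|^2\leq8\varepsilon^2\Lv\sigma.
\end{equation}

\textit{Step 2. The Levi form of $S$.} Put
$$t_j=(A_jxy)^{1/4},\qquad\rho=\sum_{j=1}^m\frac1{1+t_j},\qquad W=\sum_{j=1}^m\frac{t_j}{(1+t_j)^2},\qquad I=\frac{|\xi|^2}{x^2}+\frac{|\eta|^2}{y^2}.$$
Then $0\leq\rho\leq m$, and $W\leq C$ because $t_{j+1}/t_j\geq\sqrt2$. Differentiation gives $|\partial t_j|\leq t_j\sqrt I$ and
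$$-\Lv t_j=\frac{t_j}{64}\Big(3I-\frac{2\Rea(\xi\bar\eta)}{xy}\Big)\geq\frac{t_jI}{32}.$$
Since $t\mapsto1/(1+t)$ is convex and decreasing, we get $\Lv\rho\geq WI/32$. Also $|\partial\rho|\leq W\sqrt I$, so $|\partial\rho|^2\leq C\Lv\rho$.

On the other hand, $\Lv(\Rea\omega_{jk})=A_j\Rea(\omega_{jk}\xi\bar\eta)$, and therefore
$$|\Lv S|\leq\varepsilon\frac{|\xi\eta|}{xy}\sum_jt_j^4\sum_ke^{-a_{jk}x-b_{jk}y}.$$
Fix $j$. The numbers $a_{jk}x$ and $b_{jk}y$ have product $t_j^4$. So their sum is at least $2t_j^2$, and their maximum $M_k$ is at least $t_j^2$. Hence
$$e^{-a_{jk}x-b_{jk}y}\leq e^{-t_j^2}e^{-M_k/2}\leq e^{-t_j^2}/M_k.$$
The numbers $M_k$ lie in two geometric progressions of ratio $Q$, so $\sum_k1/M_k\leq4/t_j^2$. This gives $|\Lv S|\leq2\varepsilon I\sum_jt_j^2e^{-t_j^2}\leq C\varepsilon WI$. We have thus found an absolute constant $C_1$ such that
\begin{equation}\label{levi}
|\partial\rho|^2\leq C_1\Lv\rho,\qquad|\Lv S|\leq C_1\varepsilon\Lv\rho.
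\end{equation}

\textit{Step 3. The majorant.} Put $V=-\lambda S+2C_1\lambda\varepsilon\rho+48\lambda^2\varepsilon^2\sigma$. By \eqref{grad} and \eqref{levi},
\begin{align*}
\Lv V&\geq C_1\lambda\varepsilon\,\Lv\rho+48\lambda^2\varepsilon^2\Lv\sigma,\\
|\partial V|^2&\leq12C_1^3\lambda^2\varepsilon^2\Lv\rho+24\lambda^2\varepsilon^2\big(1+48^2\lambda^2\varepsilon^2\big)\Lv\sigma.
\end{align*}
If $K$ exceeds an absolute constant, then $\varepsilon$ is so small that $|\partial V|^2\leq\Lv V$. In this case $\Lv(e^{-V})=e^{-V}(|\partial V|^2-\Lv V)\leq0$. The function $V$ extends continuously to $\D^2$, with $\rho=0$ on the coordinate axes. Analytic sets are removable for continuous plurisuperharmonic functions, so $e^{-V}$ is plurisuperharmonic on $\D^2$. Since $0\leq\rho\leq m$ and $0\leq\varepsilon^2\sigma\leq4m$, the function
$$\Psi=\exp\big(-V+2C_1\lambda\varepsilon m+192\lambda^2m\big)$$
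has the required properties.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{gate}.} We begin with the choice of constants, all of which depend only on $q$. Put $\Theta(x)=|1+x|^qe^{-qx}$. On the real line, $\Theta(x)=1-\frac q2x^2+O(|x|^3e^{2q|x|})$. So we can fix $\delta,\tau>0$ such that $\mathbb E\,\Theta(\delta g)\leq e^{-4\tau}$ for a standard Gaussian variable $g$. Put
$$\theta=\frac{\tau}{q\delta},\qquad\lambda=\min\Big(1,\frac{\theta}{8C_0}\Big).$$
Consider the function $Y=\sqrt{2/K}\sum_{k\leq K}\Rea\zeta_k$ on $\T^K$. It satisfies $\int e^{tY}\dmu\leq e^{t^2}$ for real $t$, and it converges in law to $g$ as $K\to\infty$. Hence we can fix $K\geq K_0$ with
$$\int_{\T^K}\Theta(\delta Y)\dmu\leq e^{-3\tau},\qquad\frac{C_0}{\sqrt K}\leq\frac\theta8,\qquad\sqrt{2K}>\theta.$$
Choose a trigonometric polynomial $\Theta_1\geq\Theta(\delta Y)$ on $\T^K$ whose mean is at most $e^{-2\tau}$. Let $d\geq1$ bound its degree in each variable, and put $Q=2d+2$. Finally, choose cutoffs $\Phi_1,\Phi_2$ such that
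\begin{itemize}
\item $\Phi_1=1$ on $[\theta,\sqrt{2K}]$, and $\Phi_1=0$ on $(-\infty,3\theta/4]$;
\item $\Phi_2=1$ on $[3\theta/4,\sqrt{2K}]$, and $\Phi_2=0$ on $(-\infty,\theta/2]$.
\end{itemize}
With $G_j$ and $S$ as in \eqref{S}, define on $\T^2$
$$\kappa=\prod_{j=1}^m(1+\delta G_j),\qquad\beta=\Phi_1(S/m),\qquad\gamma=\Phi_2(S/m).$$

(1) We have $\|S/m\|_W\leq\sqrt{2K}$, so $\gamma=1$ on the support of $\beta$. The spectra of $S$ and $\kappa$ lie in $\{|\alpha|\leq2Q^{mK}\}$, and $\|\kappa\|_W\leq(1+\delta\sqrt{2K})^m$. By Lemma \ref{compose}, the norm bounds hold with $L=e^{Cm}$ for some $C=C(q)$. So they hold with $L=\exp(m^{3/2})$ when $m$ is large.

(2) Each character in the expansion of $\kappa-1$ is $\omega_{jk}^{\pm1}$, for some $j$ and $k$, multiplied by at most one factor $\omega_{ik'}^{\pm1}$ for each $i<j$. These factors change the exponent of either variable by at most $\sum_{i<j}Q^{iK}$. This is less than $Q^{(j-1)K+1}\leq\min(a_{jk},b_{jk})$. So the two exponents keep their opposite signs.

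(3) A relation $\sum n_{jk}a_{jk}=0$ with integers $|n_{jk}|\leq d$ forces all $n_{jk}$ to vanish. Hence
$$\int_{\T^2}|\kappa|^qe^{-q\delta S}\dmu\leq\int_{\T^2}\prod_{j=1}^m\Theta_1(\omega_{j1},\dots,\omega_{jK})\dmu=\Big(\int_{\T^K}\Theta_1\dmu\Big)^m\leq e^{-2\tau m}.$$
Where $\beta\neq1$ we have $q\delta S\leq\tau m$. Therefore $\|\kappa(1-\beta)\|_{L^q}\leq e^{-\tau m/q}$, which gives (3) for large $m$.

(4) Take $\Psi$ from Lemma \ref{super}. By the choice of $\lambda$ and $K$, we have $\Psi\leq\exp(\lambda S+\lambda\theta m/4)$. Since $\Psi$ is superharmonic in each variable,
$$\Psi(tz)\geq P[\Psi(t\,\cdot)](z)\geq P[e^{\lambda S(t\,\cdot)}](z),\qquad z\in\D^2,\ 0<t<1.$$
Letting $t\to1$, we get $P[e^{\lambda S}]\leq\Psi$ on $\D^2$. As $\gamma\leq e^{\lambda S-\lambda\theta m/2}$ on $\T^2$, it follows that $P[\gamma]\leq e^{-\lambda\theta m/2}\Psi$ on $\D^2$.

Now let $\phi$ be as in (4), and let $0<t<1$. The function $\Psi\circ(t\phi)$ is superharmonic. One coordinate of $t\phi(0)$ has modulus at most $\frac12$, so $S(t\phi(0))\leq\varepsilon\sum_{n\geq1}2^{-n}\leq2$. Hence
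$$\int_\T P[\gamma](t\phi(r\zeta))\dmu(\zeta)\leq e^{-\lambda\theta m/2}\,\Psi(t\phi(0))\leq e^{2-\lambda\theta m/4}.$$
Letting $t\to1$, we obtain (4) for large $m$. $\hfill\square$

\section{The construction of the function}

In this section we prove Theorem \ref{main}. Throughout, $v=z_1z_2z_3$.

\subsection{The building blocks}

Let $\Lambda$ be a large power of $2$. For $k\geq0$ put
$$m_k=\Lambda^{6^k},\qquad B_k=2^{m_k^2},$$
and for $k\geq1$ put
$$n_k=m_k^3,\qquad N_k=B_{k-1}^{10},\qquad E_k=B_{k-1}^{11},\qquad M_k=2^{m_k},\qquad\delta_k=\exp(-B_{k-1}^4).$$
Note that $m_k=m_{k-1}^6$ and $B_{k-1}=2^{m_k^{1/3}}$. Each inequality between these numbers used below holds for all $k$ at once when $\Lambda$ is large enough, and we fix such a $\Lambda$.

Choose a cutoff $\vartheta$ supported in $[-1,1]$ with $\int\vartheta=1$. Choose a cutoff $\chi$ which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Define functions on $\T$ by
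$$\Pi_k(e^{2\pi it})=n_k\vartheta(n_kt),\quad\chi_k(e^{2\pi it})=\chi(n_kt)\quad(|t|\leq\tfrac12),\qquad H_k(\zeta)=2\sum_{n\geq1}\hat\Pi_k(n)\zeta^n.$$
Then $0\leq\Pi_k\leq n_k$, $\Rea H_k=\Pi_k-1$, and $\chi_k=1$ on the support of $\Pi_k$. By the decay of $\hat\vartheta$ and $\hat\chi$, these three functions have $\|\cdot\|_{[Cn_k]}\leq Cn_k$ with $C$ independent of $k$, and $Cn_k\leq B_{k-1}$. From now on we regard them as functions on $\T^3$, through the substitution $\zeta=v^{N_k}$. Then
\begin{equation}\label{peaks}
\|\Pi_k\|_{[E_k]},\ \|\chi_k\|_{[E_k]},\ \|H_k\|_{[E_k]}\leq B_{k-1}.
\end{equation}

Choose exponents $q_k\geq2$ with $q_k\to\infty$ so slowly that $m_k\geq m(q_k)$ for all $k\geq1$. Apply Theorem \ref{gate} with $q=q_k$ and $m=m_k$. Evaluate the three resulting functions at
$$(z_1^{M_k},z_2^{M_k})\quad\text{if $k$ is odd},\qquad(z_2^{M_k},z_3^{M_k})\quad\text{if $k$ is even}.$$
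This defines functions $\kappa_k,\beta_k,\gamma_k$ on $\T^3$. They do not depend on the variable $z_{l(k)}$, where $l(k)=3$ for odd $k$ and $l(k)=1$ for even $k$. Since $M_k\exp(m_k^{3/2})\leq B_k$, we have
\begin{equation}\label{gates}
\|\kappa_k\|_{[B_k]},\ \|\beta_k\|_{[B_k]},\ \|\gamma_k\|_{[B_k]}\leq\exp(m_k^{3/2}).
\end{equation}

Now put $w_0=X_0=f_0=1$, and for $k\geq1$ define on $\T^3$
$$h_k=w_{k-1}H_k,\qquad f_k=f_{k-1}+h_k,\qquad w_k=w_{k-1}\Pi_k\gamma_k,\qquad X_k=X_{k-1}\chi_k\kappa_k\beta_k.$$
Here $w_k$ is the part of the mass $\Rea f_k$ that continues to concentrate after step $k$. The functions $X_k$ will be used to build the annihilating functional. We also put
$$S_k=\big\{\zeta\in\T:\ \zeta^{N_j}\in\{e^{2\pi it}:|t|\leq2/n_j\}\ \text{ for }j=1,\dots,k\big\}.$$
These closed sets decrease, and $\mu(S_k)\leq4/m_k^3$.

\begin{lem}\label{blocks}
For $k\geq1$ the following hold.
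\begin{itemize}
\item[(1)] $\|f_k\|_{[E_k]}\leq E_k$, and $\|w_k\|_{[B_k]},\ \|X_k\|_{[B_k]},\ \|f_k\|_{[B_k]}\leq B_k$. The last three bounds also hold for $k=0$.
\item[(2)] $0\leq w_k\leq n_1\cdots n_k\,\gamma_j$ for $1\leq j\leq k$, where $n_1\cdots n_k\leq m_k^4$. Moreover $|X_k|\leq\exp(2m_k^{3/2})$.
\item[(3)] $w_k$ and $X_k$ vanish unless $v\in S_k$.
\item[(4)] $\Rea f_k\geq0$. Where $X_{k-1}\neq0$, we have $\Rea f_{k-1}=w_{k-1}$ and $\Rea f_k=w_{k-1}\Pi_k$.
\end{itemize}
\end{lem}
\begin{proof}
We prove (1) by induction. By \eqref{peaks}, $\|f_k\|_{[E_k]}\leq B_{k-1}+B_{k-1}^2\leq E_k\leq B_k$. By \eqref{peaks} and \eqref{gates}, both $\|w_k\|_{[B_k]}$ and $\|X_k\|_{[B_k]}$ are at most $B_{k-1}^2\exp(2m_k^{3/2})\leq B_k$. Parts (2) and (3) follow from the definitions and \eqref{gates}. For (4), the identity $\Rea h_k=w_{k-1}\Pi_k-w_{k-1}$ gives by induction
$$\Rea f_k=w_k+\sum_{j=1}^kw_{j-1}\Pi_j(1-\gamma_j)\geq0.$$
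Where $X_{k-1}\neq0$ we have $\beta_j\neq0$, and hence $\gamma_j=1$, for all $j<k$. The two remaining identities follow.
\end{proof}

The functions $h_k$ are nearly holomorphic. Let $w_{k-1}^\flat$ be the part of the Fourier series of $w_{k-1}$ with $|\alpha|\leq N_k/2$, and put
$$g_k=w_{k-1}^\flat H_k.$$
All three coordinates of every frequency of $g_k$ are at least $N_k/2$. So $g_k\in A^\infty(\D^3)$, and
\begin{equation}\label{gk}
|g_k|\leq B_{k-1}^2|v|^{N_k/2}\quad\text{on }\Dc^3.
\end{equation}
By \eqref{tail}, \eqref{peaks} and Lemma \ref{blocks} (1),
\begin{equation}\label{hg}
\|h_k-g_k\|_{[E_k]}\leq B_{k-1}^2\exp\big(-\tfrac13B_{k-1}^{9/2}\big)\leq\delta_k.
\end{equation}
It follows from \eqref{deriv} that the functions $r_k=\sum_{j\leq k}(h_j-g_j)$ converge in $C^\infty(\T^3)$.

\subsection{The definition and the smoothness of $F$}

The integer $n_jN_j$ divides $E_k$ for $j\leq k$. So $S_k$ is a finite union of closed arcs, possibly degenerate, whose endpoints are $E_k$-th roots of unity. Let $\Gamma_k$ be the set of $E_{k+1}$-th roots of unity in $S_k$, and put
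$$\mathcal C=\bigcap_{k\geq1}S_k\ \cup\ \bigcup_{k\geq1}\Gamma_k.$$
This set is closed and has measure zero. Finitely many of its complementary arcs lie outside $S_1$. Each of the others lies in some $S_k\setminus S_{k+1}$ and has measure $1/E_{k+1}$. Since
$$\sum_k\mu(S_k)\log E_{k+1}\leq\sum_k\frac{44}{m_k}<\infty,$$
$\mathcal C$ is a Carleson set. Take $O$ from Theorem \ref{TW}, and put
\begin{equation}\label{Fk}
F_k=O(v)\exp(-1-g_1-\dots-g_k)\in A^\infty(\D^3).
\end{equation}
On $\T^3$ we have $F_k=O(v)e^{-f_k}e^{r_k}$.

\begin{lem}\label{smooth}
The functions $F_k$ converge in $C^\infty(\T^3)$, and uniformly on $\Dc^3$, to a function $F\in A^\infty(\D^3)$. On $\Dc^3\setminus\T^3$ we have
\begin{equation}\label{F}
F=O(v)\exp\Big(-1-\sum_{k\geq1}g_k\Big).
\end{equation}
The zero set of $F$ is $\{z\in\T^3:v\in\mathcal C\}$.
\end{lem}
\begin{proof}
For $k\geq2$, the function $O(v)(e^{-f_k}-e^{-f_{k-1}})$ on $\T^3$ is supported in $\{v\in S_{k-1}\}$. Every point of $S_{k-1}$ is within $2\pi/E_k$ of $\mathcal C$. So on this set, by Taylor's formula, the derivatives of $O(v)$ of order at most $i$ are bounded by $C_{i,j}E_k^{-j}$ for every $j$. Since $\Rea f_k$ and $\Rea f_{k-1}$ are nonnegative, \eqref{deriv} and Lemma \ref{blocks} (1) show that the derivatives of $e^{-f_k}$ and $e^{-f_{k-1}}$ of order at most $i$ are bounded by $C_iE_k^{2i}$. Hence
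$$\|O(v)(e^{-f_k}-e^{-f_{k-1}})\|_{C^i}\leq C_i'/E_k.$$
This is summable in $k$ for each $i$. As the $r_k$ converge in $C^\infty(\T^3)$, so do the $F_k$. Their limit has spectrum in $\mathbb Z_+^3$, and the convergence is uniform on $\Dc^3$ by the maximum principle.

On $\Dc^3\setminus\T^3$ we have $|v|<1$, and the series in \eqref{F} converges locally uniformly by \eqref{gk}. This proves \eqref{F} and shows that $F$ has no zeros there. Let $z\in\T^3$. If $v\in\mathcal C$, then $F_k(z)=0$ for all $k$. If $v\notin\mathcal C$, then $v\notin S_k$ for large $k$, so $f_k(z)$ is eventually constant and $F(z)\neq0$.
\end{proof}

\subsection{Restrictions to disks and to coordinate sections}

Let $k\geq3$ and $j\in\{k-1,k-2\}$. On $\T^3$ we have $|\Rea h_k|\leq n_kw_{k-1}\leq m_k^4\gamma_j$ by Lemma \ref{blocks} (2). Using \eqref{hg} and taking Poisson integrals, we obtain
\begin{equation}\label{major}
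|\Rea g_k|\leq m_k^4P[\gamma_j]+\delta_k\qquad\text{on }\Dc^3.
\end{equation}
Since $m_k\leq m_{k-2}^{36}$, we also have
\begin{equation}\label{sum}
\sum_{k\geq3}\Big(m_k^4\exp\big(-m_{k-2}^{5/6}\big)+\delta_k\Big)<\infty.
\end{equation}
Given $i\in\{1,2,3\}$, there is a parity such that $l(j)\neq i$ for all $j$ of that parity. Fix such a parity, and let $j(k)$ be the element of $\{k-1,k-2\}$ which has it. Then all the functions $\gamma_{j(k)}$ depend only on $z_i$ and on one other variable $z_{i'}$. Note also that Poisson extension commutes with the substitution $(z_i,z_{i'})\mapsto(z_i^M,z_{i'}^M)$.

\begin{lem}\label{disks}
If $\phi:\D\to\Dc^3$ is holomorphic and nonconstant, then $F\circ\phi$ is outer.
\end{lem}
\begin{proof}
Some coordinate $\phi_i$ is nonconstant, and so maps $\D$ into $\D$. Hence $b=\phi_1\phi_2\phi_3$ maps $\D$ into $\D$, and \eqref{F} gives
$$\log|F\circ\phi|=\log|O\circ b|-1-\sum_{k\geq1}\Rea g_k\circ\phi.$$
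The function $O\circ b$ is outer by Lemma \ref{basic}. Take $j=j(k)$ for this $i$. For large $k$ we have $|\phi_i(0)|^{M_j}\leq\frac12$, and Theorem \ref{gate} (4) applies to the disk $(\phi_i^{M_j},\phi_{i'}^{M_j})$, with its coordinates in their natural order. By \eqref{major} and \eqref{sum},
$$\sum_{k\geq1}\ \sup_{0<r<1}\int_\T|\Rea g_k(\phi(r\zeta))|\dmu(\zeta)<\infty.$$
So the boundary functions of the bounded harmonic functions $\Rea g_k\circ\phi$ form an absolutely convergent series in $L^1(\T)$. Therefore $\log|F\circ\phi|$ is the Poisson integral of an integrable function.
\end{proof}

\begin{lem}\label{faces}
For each $i$ and $\lambda\in\Dc$, the restriction of $F$ to $z_i=\lambda$ is cyclic in $H^p(\D^2)$ for all $1<p<\infty$.
\end{lem}
\begin{proof}
If $|\lambda|<1$, the restriction is continuous and zero-free on $\Dc^2$, and hence invertible in $H^\infty(\D^2)$. Let $|\lambda|=1$. On the section $z_i=\lambda$, each $P[\gamma_{j(k)}]$ is a bounded nonnegative harmonic function of the single variable $z_{i'}$. By Theorem \ref{gate} (4), applied to a constant disk, its value at $z_{i'}=0$ is at most $\exp(-m_{k-2}^{5/6})$. It follows from \eqref{sum} that
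$$U=\sum_{k\geq3}m_k^4P[\gamma_{j(k)}]$$
is the Poisson integral of a nonnegative integrable function of $z_{i'}$. So $e^{-U}=|G|$ for a bounded outer function $G$ on $\D$. By \eqref{F} and \eqref{major}, there is $c>0$ such that $|F|\geq c\,|O(v)G(z_{i'})|$ on the open section. Now Lemma \ref{basic} gives the conclusion.
\end{proof}

\subsection{An annihilating functional}

Let $O_1$ be the outer function on $\D$ with $O_1(0)>0$ and boundary modulus
$$|O_1|=\exp\Big(-\sum_{k\geq1}m_k^2\,\mathbf 1_{S_k}\Big).$$
Then $|O_1|\leq1$ and $O_1(0)\geq\exp(-4\sum_{k\geq1}1/m_k)\geq0.9$. By Lemma \ref{blocks} (2) and (3),
\begin{equation}\label{OX}
\|O_1(v)X_k\|_\infty\leq\exp\big(-m_k^2+2m_k^{3/2}\big)\leq e^{-m_k},\qquad k\geq1.
\end{equation}
For $k\geq0$ put
$$\nu_k=e^{f_k}X_k,\qquad\ell_k(g)=\int_{\T^3}g\,O_1(v)\,\nu_k\dmu.$$
Each $\nu_k$ is bounded, so $\ell_k$ is a bounded functional on every $H^p(\D^3)$ with $p\geq1$. Let $p_k$ be the exponent conjugate to $q_k$, and let $\|\cdot\|_k$ be the norm of a functional on $H^{p_k}(\D^3)$.

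\begin{lem}\label{functional}
We have $\|\ell_1-\ell_0\|_1\leq1+8e^{-m_0}$, and $\|\ell_k-\ell_{k-1}\|_k\leq8e^{-m_{k-1}}$ for $k\geq2$.
\end{lem}
\begin{proof}
Fix $k\geq1$. For a bounded function $\nu$ on $\T^3$, let $\|\nu\|_*$ be the norm of the functional $g\mapsto\int g\,O_1(v)\nu\dmu$ on $H^{p_k}(\D^3)$. Then
$$\|\nu\|_*\leq\|O_1(v)\nu\|_{L^{q_k}}\leq\|\nu\|_{L^{q_k}}.$$
Since $O_1(v)\in H^\infty(\D^3)$, we also have $\|\nu\|_*=0$ if every frequency of $\nu$ has a strictly positive coordinate.

Put $\Delta_k=\kappa_k(1-\beta_k)$. By Theorem \ref{gate} (3), $\|\Delta_k\|_{L^{q_k}}\leq\exp(-m_{k-1}^5)$. Put also
$$A_k=\nu_{k-1}(e^{h_k}-1),\qquad R_k=\nu_{k-1}e^{h_k}(1-\chi_k),\qquad\tilde\nu_k=\nu_{k-1}e^{h_k}\chi_k.$$
Then $\tilde\nu_k=\nu_{k-1}+A_k-R_k$ and $\nu_k=\tilde\nu_k(\kappa_k-\Delta_k)$. Hence
\begin{equation}\label{four}
\nu_k-\nu_{k-1}=\tilde\nu_k(\kappa_k-1)+A_k(1-\Delta_k)-R_k(1-\Delta_k)-\nu_{k-1}\Delta_k.
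\end{equation}
We estimate the four terms in turn.

\textit{The first term.} By Theorem \ref{gate} (2), every frequency of $\kappa_k-1$ has a coordinate which is at least $M_k$. So the part of $\tilde\nu_k$ with $|\alpha|\leq M_k/2$ contributes nothing. Since $\tilde\nu_k=e^{f_k}X_{k-1}\chi_k$, Lemma \ref{blocks} (1) and \eqref{peaks} give $\|\tilde\nu_k\|_{[E_k]}\leq e^{2E_k}$. By \eqref{tail} and \eqref{gates},
$$\|\tilde\nu_k(\kappa_k-1)\|_*\leq2\exp\Big(m_k^{3/2}+2E_k-\tfrac12\sqrt{M_k/(2E_k)}\Big)\leq e^{-m_{k-1}},$$
because $M_k=2^{m_k}$ and $E_k=2^{11m_k^{1/3}}$.

\textit{The second term.} Write $B=B_{k-1}$ and
$$A_k=\sum_{n\geq1}\frac1{n!}\,\big(\nu_{k-1}w_{k-1}^n\big)H_k^n.$$
In each summand replace $\nu_{k-1}w_{k-1}^n$ by its part with $|\alpha|\leq N_k/2$, and call the resulting sum $A_k^+$. All coordinates of all frequencies of $A_k^+$ are strictly positive. The function $1-\Delta_k$ does not depend on $z_{l(k)}$. So every frequency of $A_k^+(1-\Delta_k)$ has a strictly positive $l(k)$-th coordinate, and $\|A_k^+(1-\Delta_k)\|_*=0$. We have $\|\nu_{k-1}w_{k-1}^n\|_{[B]}\leq e^BB^{n+1}$ and $\|H_k\|_W\leq B$. By \eqref{tail},
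$$\|A_k-A_k^+\|_W\leq\exp\big(-\tfrac13B^{9/2}\big)\,Be^Be^{B^2}\leq\delta_k.$$
Hence $\|A_k(1-\Delta_k)\|_*\leq2\delta_k\leq e^{-m_{k-1}}$.

\textit{The third term.} We have $R_k=e^{f_k}X_{k-1}(1-\chi_k)$. Where $R_k\neq0$ we have $X_{k-1}\neq0$ and $\Pi_k=0$, so $\Rea f_k=0$ by Lemma \ref{blocks} (4). Thus $|R_k|\leq|X_{k-1}|$, and
$$\|R_k(1-\Delta_k)\|_*\leq\big(1+e^{-m_{k-1}}\big)\|O_1(v)X_{k-1}\|_\infty.$$
This is at most $1+e^{-m_0}$ for $k=1$. By \eqref{OX}, it is at most $2e^{-m_{k-1}}$ for $k\geq2$.

\textit{The fourth term.} By Lemma \ref{blocks} (2) and (4), $|\nu_{k-1}|\leq\exp(m_{k-1}^4+2m_{k-1}^{3/2})$. This also holds for $\nu_0=e$. Hence
$$\|\nu_{k-1}\Delta_k\|_*\leq\exp\big(m_{k-1}^4+2m_{k-1}^{3/2}-m_{k-1}^5\big)\leq e^{-m_{k-1}}.$$
Inserting the four bounds into \eqref{four} completes the proof.
\end{proof}

We can now finish the proof of the main theorem.

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{main}.} Let $F$ be the function of Lemma \ref{smooth}. Properties (1), (2) and (3) are Lemmas \ref{smooth}, \ref{disks} and \ref{faces}. To prove (4), fix $1<p<\infty$. Since $p_k\to1$, we have $p_k\leq p$ for large $k$. By Lemma \ref{functional}, the functionals $\ell_k$ converge in norm to a bounded functional $\ell$ on $H^p(\D^3)$. As $\ell_0(1)=e\,O_1(0)$, the same lemma gives
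$$|\ell(1)|\geq0.9\,e-1-8\sum_{k\geq0}e^{-m_k}>1.$$
On the other hand, $F_k\nu_k=O(v)e^{r_k}X_k$ on $\T^3$. So for every polynomial $g$, by \eqref{OX},
$$|\ell_k(gF_k)|=\Big|\int_{\T^3}g\,O(v)\,e^{r_k}\,O_1(v)X_k\dmu\Big|\leq\|g\,O(v)e^{r_k}\|_\infty\,e^{-m_k}\longrightarrow0.$$
Since $F_k\to F$ uniformly, it follows that $\ell(gF)=0$. Thus the nonzero functional $\ell$ annihilates all polynomial multiples of $F$, and $F$ is not cyclic in $H^p(\D^3)$. $\hfill\square$

\begin{rem}
The third variable is needed for the second term in \eqref{four}. The function $A_k$ is far too large to be compensated by the smallness of $\Delta_k$. It is removed by integration in the variable on which $\Delta_k$ does not depend. This variable alternates between $z_3$ and $z_1$, which is what makes $F$ outer on the disks in the boundary as well.
\end{rem}

\begin{Qes}
Is there a function in $A^\infty(\D^3)$ which is outer on every nonconstant analytic disk in $\Dc^3$ and is not cyclic in $H^p(\D^3)$ for any $p>0$? Can the function in Theorem \ref{main} be chosen in a Gevrey class?
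\end{Qes}

\begin{thebibliography}{NGN}

\bibitem[AN]{AN} E. Abakumov and N. Nikolski, Cyclic functions in polydiscs and balls via free polynomials and Fourier spectral smoothness, arXiv:2612.00397.

\bibitem[Beu]{Beu} A. Beurling, On the completeness of $\{\psi(nt)\}$ on $L^2(0,1)$, in: The Collected Works of Arne Beurling, Vol. 2, Birkh\"auser, Boston, 1989, 378--380.

\bibitem[DG]{DG} H. Dan and K. Guo, The Periodic Dilation Completeness Problem: Cyclic vectors in the Hardy space over the infinite-dimensional polydisk, arXiv:1908.03113.

\bibitem[He]{He} H. Hedenmalm, Outer functions in function algebras on the bidisc, Trans. Amer. Math. Soc. 306 (1988), 697--714.

\bibitem[HLS]{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$, Duke Math. J. 86 (1997), 1--37.

\bibitem[MT]{MT} X. Massaneda and P. J. Thomas, Non cyclic functions in the Hardy space of the bidisc with arbitrary decrease, arXiv:1301.2622.

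\bibitem[NGN]{NGN} J. H. Neuwirth, J. Ginsberg and D. J. Newman, Approximation by $\{f(kx)\}$, J. Funct. Anal. 5 (1970), 194--203.

\bibitem[Ni1]{Ni1} N. Nikolski, In a shadow of the RH: Cyclic vectors of Hardy spaces on the Hilbert multidisc, Ann. Inst. Fourier 62 (2012), 1601--1626.

\bibitem[Ni2]{Ni2} N. Nikolski, Dilated function systems: history, status report, and completeness via free polynomials, arXiv:2612.00373.

\bibitem[Ru]{Ru} W. Rudin, Function Theory in Polydiscs, W. A. Benjamin, New York, 1969.

\bibitem[Sam]{Sam} J. Sampat, Shift-cyclicity in analytic function spaces, arXiv:2409.10224.

\bibitem[TW]{TW} B. A. Taylor and D. L. Williams, Ideals in rings of analytic functions with smooth boundary values, Canad. J. Math. 22 (1970), 1266--1283.

\bibitem[Win]{Win} A. Wintner, Diophantine approximations and Hilbert's space, Amer. J. Math. 66 (1944), 564--578.

\end{thebibliography}

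\end{document}
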